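# The sharp first eigenvalue bound for submanifolds with bounded mean curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best lower bound for the first Dirichlet eigenvalue of an $m$-dimensional submanifold with mean curvature at most $h$ in a geodesic ball of radius $r$ and sectional curvature at most $\kappa$. We also find the optimal constant in the Cheung–Leung and Bessa–Montenegro inequality in Hadamard manifolds, including its $p$-Laplacian version for $p\ge2$. The bounds are sharp already for hypersurfaces of space forms. Sharpness follows from an approximation theorem for varifolds, proved with catenoidal necks and the Hahn–Banach theorem.

## 1. Introduction

Fix $m\ge2$, $\kappa\in\mathbb R$ and $h>0$. Let $S''+\kappa S=0$, $S(0)=0$, $S'(0)=1$, and put $c=S'/S$. Then $c'=-(c^2+\kappa)<0$. Let $r_*$ be the first positive solution of $mc=h$, with $r_*=\infty$ if there is none. Write $Q$ for the simply connected $(m+1)$-dimensional space form of curvature $\kappa$.

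An $m$-manifold $M$ without boundary is **$r$-admissible** if it is isometrically immersed in an open ball $B_N(o,r)$ of a Riemannian manifold $N$, where

- $r\le\operatorname{inj}(o)$, and $K_N\le\kappa$ on the ball;
- $|\vec H|\le h$, with $\vec H$ the trace of the second fundamental form.

The codimension is arbitrary and $M$ need not be complete, so domains in submanifolds are included. Set
$$\lambda_{1,p}(M)=\inf_{0\ne u\in C_c^\infty(M)}\frac{\int|\nabla u|^p}{\int|u|^p},\qquad \lambda_1=\lambda_{1,2}.$$

### Previous results

Bessa and Montenegro [2] proved
$$\lambda_1(M)\ge\tfrac14\big((m-1)c(r)-h\big)^2\qquad\text{if }h<(m-1)c(r).\tag{1}$$
For $\kappa=-1$ and $r=\infty$, this extends the bound $(m-1-h)^2/4$ of Cheung and Leung [6] from hyperbolic space to Hadamard manifolds.

For $\kappa\le0$, Bessa, Pigola and Setti [4] improved (1). With $I(\rho)=S(\rho)^{m-1}/\int_0^\rho S^{m-1}$, their theorem gives
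$$\lambda_1(M)\ge\max\left\{\frac{(I(r)-h)^2}{4},\ \frac{1-h/I(r)}{\int_0^r I(\rho)^{-1}d\rho}\right\}\qquad\text{if }h<I(r).\tag{2}$$
Hurtado, Markvorsen and Palmer [8] obtained versions involving the radial mean curvature, and comparisons with model spaces under a balance condition. Sharp comparisons for minimal submanifolds are in [5, 3].

In hyperbolic space, Du and Mao [7] proved $\lambda_{1,p}\ge((m-1-h)/p)^p$ for $h<m-1$. Recent extensions [10, 11] retain this constant. To my knowledge, the optimal constants for $h>0$ had not been determined.

### New results

Define the decreasing function
$$\ell(\rho)=m\kappa+\tfrac{m+2}{2}\,h\,c(\rho)-\tfrac12h^2 .$$
Given $\lambda>0$, let $a=\sup\{\rho\in(0,r_*):\ell(\rho)>\lambda\}$, and put $z=mc-h$ up to $\rho=a$. If $a<r_*$, continue $z$ by
$$z'=-\lambda+z\left(\frac{mc-z+\sqrt{(mc-z)^2-h^2}}{2}-c\right).\tag{3}$$
Lemma 2 shows that this determines $z$ up to its first zero $R(\lambda)$ in $(0,r_*)$. Put $R(\lambda)=r_*$ if there is no such zero, and define
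$$\Lambda(r)=\sup\big(\{0\}\cup\{\lambda>0:R(\lambda)\ge r\}\big).$$

**Theorem A.** *Let $0<r\le r_*$ be finite.*

1. *Every $r$-admissible $M$ satisfies $\lambda_1(M)\ge\Lambda(r)$.*
2. *For every $\varepsilon>0$ there are a complete, properly immersed hypersurface $\varphi:M\to Q$ with $|\vec H|<h$ and a component $\Omega$ of $\varphi^{-1}(B(o,r))$ such that $\lambda_1(\Omega)<\Lambda(r)+\varepsilon$.*
3. *$\Lambda(r)>0$. If $r_*<\infty$, then $\Lambda(r_*)=m\kappa+h^2/m$. If $\kappa=0$, then $\Lambda(r)\ge\big(m+\sqrt{m^2-h^2r^2}\big)/r^2$.*

Thus $\Lambda(r)$ is the best bound in terms of $(m,\kappa,h,r)$, in every positive codimension. The range of radii is also optimal. A ball of radius greater than $r_*$ in $Q$ contains a closed sphere with $|\vec H|=h$, and this has $\lambda_1=0$. The bounds (1) and (2) decay to zero at or before $r_*$, whereas $\Lambda$ stays positive up to and including a finite $r_*$.

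**Theorem B.** *Let $0<r\le r_*$, possibly infinite, and suppose that $\gamma=\lim_{\rho\uparrow r}c(\rho)$ satisfies $m\gamma>h$. Put*
$$\beta=\min_{0\le s<1}\frac{\gamma(m-1+s^2)-hs}{\sqrt{1-s^2}}.\tag{4}$$
*Then $\beta>\max\{0,(m-1)\gamma-h\}$, and every $r$-admissible $M$ satisfies*
$$\lambda_{1,p}(M)\ge(\beta/p)^p\qquad(p\ge2).$$
*If $r=\infty$, so that $\kappa=-\gamma^2$, then $(\beta/p)^p$ is the infimum of $\lambda_{1,p}$ over complete, properly immersed hypersurfaces of $Q$ with $|\vec H|<h$.*

For $p=2$ the constant can be written as
$$\frac{\beta^2}{4}=\max_{k>0}\,k\left((m-1)\gamma-k-\frac{h^2}{4(k+\gamma)}\right)\ \ge\ \frac{(m-1)^2\gamma^2}{4}-\frac{m-1}{4(m+1)}h^2.\tag{5}$$
So the loss caused by mean curvature is quadratic in $h$, while in (1) it is linear.

Umbilic hypersurfaces are not extremal for this problem. When $\gamma=1$, the equidistant hypersurface with $|\vec H|=h$ has $\lambda_1=\frac14(m-1)^2(1-h^2/m^2)$. This corresponds to $s=h/m$ in (4), where the quotient has positive derivative. For surfaces in $\mathbb H^3$ with $|\vec H|\le1$, the bounds (1) and (2) give nothing, the equidistant surface has $\lambda_1=0.1875$, and the optimal constant is approximately $0.170$.

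Both sharpness statements follow from the next theorem. Let $\mathcal U$ be the unit tangent bundle of $Q$. A function on $\mathcal U$ is *even* or *odd* according to its behaviour under $w\mapsto-w$. For even $E$ and a hypersurface $M$ with local unit normal $\nu$, write $\int_ME=\int_ME(\nu)$.

**Theorem C.** *Let $B=B(o,R)\subset Q$ have finite radius, with $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$. Let $V$ be a finite positive measure on $\mathcal U|_{\bar B}$ such that*
$$\int\operatorname{div}_{w^\perp}X\,dV(w)\le h\int|\langle X,w\rangle|\,dV(w)\tag{6}$$
*for every smooth vector field $X$ on $Q$ vanishing outside $B$. Let $E\in C_c(\mathcal U|_B)$ be even, with $\int E\,dV<0$. Then there is a connected, properly immersed smooth hypersurface $M$ of $Q$, without boundary, such that $|\vec H|<h$ and $\int_ME<0$.*

Condition (6) says that the varifold $V$ has mean curvature at most $h$. It need not be rectifiable. The hypersurfaces we construct are immersed, and we make no sharpness claim for embedded ones.

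## 2. The lower bounds

For $0<\rho<r_*$ and $s\in[0,1]$, put $t=1-s^2$ and
$$b(\rho,s)=c(\rho)(m-1+s^2)-hs=c(1-s)(m-1-s)+(mc-h)s>0.$$

We use the vector field method of [6, 2, 3], a form of Barta's inequality [1]. The improvement comes from keeping track of the angle between $M$ and the radial direction in every term.

**Lemma 1.** *Let $r\le r_*$, $p>1$ and $p'=p/(p-1)$. Suppose $\phi\in C^1(0,r)$ is nonnegative, bounded near $0$, and satisfies*
$$t\phi'+b\phi-(p-1)t^{p'/2}\phi^{p'}\ge\lambda\qquad\text{on }(0,r)\times[0,1].$$
*Then $\lambda_{1,p}(M)\ge\lambda$ for every $r$-admissible $M$.*

*Proof.* Let $\rho=\operatorname{dist}_N(o,\cdot)$ and $s=|(\nabla^N\rho)^\perp|$, so that $|\nabla^M\rho|^2=t$. The Hessian comparison theorem states that $\operatorname{Hess}\rho\ge c(\rho)(g_N-d\rho^2)$. Hence
$$\Delta_M\rho\ge c(m-t)+\langle\vec H,\nabla^N\rho\rangle\ge b(\rho,s).$$
The field $X=\phi(\rho)\nabla^M\rho$ therefore satisfies $\operatorname{div}X-(p-1)|X|^{p'}\ge\lambda$. For $u\in C_c^\infty(M)$, Young's inequality gives
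$$\operatorname{div}(|u|^pX)\ge|u|^p\operatorname{div}X-p|u|^{p-1}|\nabla u||X|\ge\lambda|u|^p-|\nabla u|^p.$$
Integrate outside small balls about the finitely many preimages of $o$ in $\operatorname{supp}u$. The boundary terms tend to zero because $X$ is bounded there and $m\ge2$. ∎

For $p=2$ and $\phi=-F'/F$ with $F>0$, the differential inequality reads $tF''+bF'+\lambda F\le0$.

**Lemma 2.** *For every $\lambda>0$ the function $z$ is well defined. There is $F\in C^2(0,R(\lambda))$ with $F>0$, $-F'/F=\lambda/z$, and*
$$tF''+bF'+\lambda F\le0\qquad\text{for all }s\in[0,1].\tag{7}$$
*If $R=R(\lambda)<r_*$, then $a<R$, $F$ is $C^2$ up to $R$, and $F(R)=0$. In this case equality holds in (7) on $[a,R]$ along a continuous function $s(\rho)$ with $s(a)=1$ and $0<s<1$ on $(a,R]$.*

*Proof.* Let $\Gamma(y)=\frac12(y+\sqrt{y^2-h^2})$ for $y\ge h$, and $\Gamma(y)=h/2$ for $y\le h$. This function is continuous and nondecreasing. If $a<r_*$, consider
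$$z'=-\lambda+z\big(\Gamma(mc-z)-c\big),\qquad z(a)=mc(a)-h>0.$$
A solution exists by Peano's theorem. For $z_1>z_2\ge0$,
$$z_1\Gamma(mc-z_1)-z_2\Gamma(mc-z_2)\le(z_1-z_2)\Gamma(mc).$$
By Gronwall's inequality, the solution is unique to the right of $a$ while it is nonnegative.

From $c'=-(c^2+\kappa)$ we obtain
$$(mc-h)'=-\ell+(mc-h)(h/2-c).\tag{8}$$
Put $d=z-(mc-h)$. Wherever $\rho>a$ and $d\ge0$, we have $d'+(c-h/2)d=\ell-\lambda<0$. Since $d(a)=0$, it follows that $d<0$ for $\rho>a$. Thus $z$ solves (3). It cannot blow up, so it continues until it vanishes or $\rho$ reaches $r_*$.

Define
$$g=\frac h2+\frac{\lambda-\ell}{z}\le\frac h2\quad(\rho\le a),\qquad g=\Gamma(mc-z)>\frac h2\quad(\rho>a).$$
Then $g$ is continuous, and by (8) we have $z'=-\lambda+z(g-c)$ throughout. Set $\Psi=\exp\int(c-g)$ and $F=z\Psi/\lambda$. Then $F'=-\Psi$ and $F''=(g-c)\Psi$, so
$$tF''+bF'+\lambda F=-\Psi\,[\,mc-z-g+gs^2-hs\,].$$
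For $\rho\le a$ the bracket equals $(1-s)(h-g(1+s))\ge0$. For $\rho\ge a$ we have $mc-z=g+h^2/(4g)$, so the bracket equals $g\,(s-h/(2g))^2$. Take $s(\rho)=h/(2g(\rho))$. ∎

Lemmas 1 and 2 prove **Theorem A(1)**. Applied to a totally geodesic ball, this also shows that $\Lambda(r)<\infty$.

**Proof of the inequalities in Theorem B.** The quotient in (4) is positive, has derivative $-h$ at $s=0$, and tends to infinity as $s\to1$. Its minimum is therefore attained at some $s_0\in(0,1)$. The quotient is at least $(m-1)\gamma-hs$, so $\beta>\max\{0,(m-1)\gamma-h\}$.

Put $t_0=1-s_0^2$ and $b_0(t)=\gamma(m-t)-h\sqrt{1-t}$. For $k>0$ and $p\ge2$, the function
$$J_k(t)=kb_0(t)-(p-1)k^{p'}t^{p'/2}$$
is convex on $[0,1]$. Young's inequality gives
$$J_k(t)\le\big(b_0(t)/(p\sqrt t)\big)^p,$$
and we choose $k$ so that equality holds at $t_0$. The right side has a critical point at $t_0$, hence so does $J_k$. By convexity, $J_k\ge J_k(t_0)=(\beta/p)^p$. Since $b\ge b_0$, Lemma 1 applies with $\phi\equiv k$.

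For $p=2$, $J_k$ is a convex quadratic in $s$. Its minimum over $s\in\mathbb R$ is the expression maximized in (5). This minimum is at most $J_k(t_0)\le\beta^2/4$, with equality for the chosen $k$. This proves the identity in (5). Taking $k=(m-1)\gamma/2$ gives the inequality. ∎

## 3. Sharpness, assuming Theorem C

Let $0<a<R<r_*$, and let $s:(a,R]\to[0,1)$ be continuous. Set $s(a)=1$, and regard $t$ and $b$ as functions of $\rho$. Define
$$W(\rho)=\exp\Big(-\int_\rho^R\frac bt\Big),\qquad \mu=\frac Wt\,d\rho+\frac{W(a+)}{b(a,1)}\,\delta_a .$$
The measure $\mu$ on $[a,R]$ is finite, because $W/t=W'/b$ and $b$ has a positive lower bound. For $\psi\in C^1[a,R]$,
$$\int(t\psi'+b\psi)\,d\mu=\int_a^R(W\psi)'\,d\rho+W(a+)\psi(a)=\psi(R).\tag{9}$$

**Lemma 3.** *Suppose $u\in C_c^1(0,R)$ satisfies $\int t^{p/2}|u'|^pd\mu<\lambda'\int|u|^pd\mu$. Then some connected, properly immersed hypersurface $M$ of $Q$ with $|\vec H|<h$ satisfies*
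$$\int_M|\nabla(u\circ\rho)|^p<\lambda'\int_M|u\circ\rho|^p .$$

*Proof.* Let $V$ be the measure on $\mathcal U$ which is invariant under the stabilizer $O(m+1)$ of $o$, has radial distribution $\mu$, and is concentrated on $\{\langle w,\nabla\rho\rangle=s(\rho)\}$. The expression
$$\int\big(\operatorname{div}_{w^\perp}X-h\langle X,w\rangle\big)\,dV$$
is unchanged when $X$ is averaged over $O(m+1)$. If $X$ vanishes outside $B(o,R)$, its average is $\psi(\rho)\nabla\rho$ with $\psi(R)=0$. For this field the integrand is $t\psi'+b\psi$, so the integral vanishes by (9). Hence (6) holds. Apply Theorem C to
$$E(w)=(1-\langle w,\nabla\rho\rangle^2)^{p/2}|u'(\rho)|^p-\lambda'|u(\rho)|^p.\qquad∎$$

Properness implies that $M$ is complete and that $u\circ\rho$ has compact support on $M$.

**Proof of Theorem A(2).** Choose $\Lambda(r)<\lambda<\lambda'<\Lambda(r)+\varepsilon$. Then $R=R(\lambda)<r$. Take $F$ and $s$ from Lemma 2. Using $\psi=FF'$ in (9), together with equality in (7), gives
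$$\int t(F')^2\,d\mu=\lambda\int F^2\,d\mu .$$
Cut $F$ off in $(0,a)$ and in a short interval next to $R$. Since $F(R)=0$, the derivative on that interval stays bounded as the interval shrinks, and its $\mu$-measure tends to zero. We obtain $u$ as in Lemma 3, with $p=2$. On some component of the preimage of $B(o,r)$, the Rayleigh quotient of $u\circ\rho$ is then less than $\lambda'$. ∎

**Proof of Theorem A(3).** By parts (1) and (2), $\Lambda(r)$ is the infimum of $\lambda_1$ over $r$-admissible manifolds. Theorem B therefore gives $\Lambda(r)>0$ for $r<r_*$.

Suppose $r_*<\infty$, and put $\lambda_*=\ell(r_*)=m\kappa+h^2/m=-mc'(r_*)>0$. For $\lambda=\lambda_*$ we have $a=R(\lambda)=r_*$. Conversely, suppose $\lambda>\lambda_*$ and $R(\lambda)=r_*$. Then $0<z\le mc-h$, so $z\to0$ and $z'\to-\lambda$ at $r_*$. Comparing slopes there gives $\lambda\le\lambda_*$, a contradiction. Hence $\Lambda(r_*)=\lambda_*$.

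For $\kappa=0$, apply Lemma 1 with $F=r^2-\rho^2$, using
$$-\frac{tF''+bF'}{F}\ge\frac{2(m-h\rho)}{r^2-\rho^2}\ge\frac{m+\sqrt{m^2-h^2r^2}}{r^2}.\qquad∎$$

**Proof of sharpness in Theorem B.** Take $a=1$ and $s\equiv s_0$ on $(1,R]$, and put $\alpha=b_0(t_0)/t_0$. Since $c-\gamma$ is integrable at infinity, the density of $\mu$ on $[R/2,R]$ is a constant multiple of $(1+o(1))e^{\alpha\rho}$ as $R\to\infty$.

Fix $0\ne\eta\in C_c^\infty(1/2,1)$ and let $u=e^{-\alpha\rho/p}\eta(\rho/R)$. Then
$$\frac{\int t^{p/2}|u'|^p\,d\mu}{\int|u|^p\,d\mu}\longrightarrow t_0^{p/2}(\alpha/p)^p=(\beta/p)^p.$$
Lemma 3 completes the proof. ∎

## 4. Replacing mean curvature by necks

Small catenoidal necks act as point sources of mean curvature, as in the doubling construction of Kapouleas and Yang [9]. We only need the open condition $|\vec H|<h$, so no nonlinear equation has to be solved.

For $w\in\mathcal U$, take Fermi coordinates $(x,y)\in\mathbb R^m\times\mathbb R$ along the geodesic with initial velocity $w$. The metric is
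$$d|x|^2+S(|x|)^2g_{\mathbb S^{m-1}}+S'(|x|)^2dy^2.$$
Translations and reflections in $y$ are isometries. The coefficients differ from the Euclidean ones by $O(|x|^2)$, and their derivatives are $O(|x|)$. Consequently any hypersurface near the axis satisfies
$$|H-H_0|\le C\big(|x|+|x|^2|\mathrm{II}_0|\big),\tag{10}$$
where $H$ is the scalar mean curvature and the subscript $0$ denotes Euclidean quantities.

The half-catenoid with waist radius $\tau$ and *flux* $q=|\mathbb S^{m-1}|\tau^{m-1}$ is the graph $y=k(|x|)$, where
$$k(\varrho)=\int_\tau^\varrho\frac{\tau^{m-1}\,d\xi}{\sqrt{\xi^{2m-2}-\tau^{2m-2}}}\le\varrho.$$
It has $H_0=0$ and $|\mathrm{II}_0|\le C/|x|$, so $|H|\le C|x|$ by (10). Its Euclidean area in $\{|x|\le\varrho\}$ is at most $|\mathbb S^{m-1}|\varrho^m$.

A **necked hypersurface of flux $q$** is a properly immersed hypersurface with $|H|<h$ and compact boundary, with the following property. Near each boundary component it coincides with a neighbourhood of the waist of this half-catenoid, in the Fermi coordinates of some $w\in\mathcal U$. We call $w$ the **label** of that neck. Two necks of equal flux with labels $w$ and $-w$ join smoothly along their waists.

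**Lemma 4.** *Let $\varphi:M\to Q$ be a properly immersed hypersurface without boundary, with unit normal $\nu$ and $\vec H=H\nu$. Let $f\in C_c^\infty(M)$ satisfy $|H-f|<h$ everywhere. Then there is a sequence of necked hypersurfaces $P$, with fluxes $q\to0$ and labels $w_j$, such that:*

- *there are at most $\|f\|_{L^1}/q$ labels, and their base points approach $\varphi(\operatorname{supp}f)$ uniformly;*
- *$\int_PE\to\int_ME$ for every even $E\in C_c(\mathcal U)$;*
- *$q\sum_j\xi(w_j)\to\int_Mf\,\xi(\nu)$ for every odd $\xi\in C(\mathcal U)$.*

*Proof.* All modifications take place in a compact neighbourhood of $\operatorname{supp}f$, on which $|H-f|\le h-3\varepsilon$ for some $\varepsilon>0$. We use a large parameter $L$ and then a small parameter $\delta$. Constants in $O(\cdot)$ are independent of both, while those in $O_L(\cdot)$ may depend on $L$. The symbol $o(1)$ refers to $\delta\to0$ with $L$ fixed.

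*Step 1: choosing the sites.* Partition $M$ into the Voronoi cells of a maximal $2L\delta$-separated set. Each cell $Z$ contains the ball of radius $L\delta$ about its centre and lies in the ball of radius $2L\delta$.

Put $q=A\delta^m$. In the concentric ball of radius $L\delta/2$, choose $\lfloor|\int_Zf|/q\rfloor$ points that are $3\delta$-separated. This is possible for a fixed large $A=A(m,\sup|f|)$. Indeed, at most $C_m\sup|f|L^m/A$ points are needed, and volume comparison provides room for $c_mL^m$.

Denote all the chosen points by $p_j$. They are $3\delta$-separated and number at most $\|f\|_{L^1}/q$. Let $e_j$ be the sign of $\int_Zf$ for the cell containing $p_j$, and let $d_j=\operatorname{dist}_M(p_j,\cdot)$.

The rounding error in a cell is at most $q=O(L^{-m})\operatorname{vol}Z$. Hence, for continuous $\psi$,
$$\Big|q\sum_je_j\psi(p_j)-\int_Mf\psi\Big|\le O(1)\sum_Z\operatorname{vol}(Z)\big(L^{-m}\sup_Z|\psi|+\operatorname{osc}_Z\psi\big),\tag{11}$$
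where the sum runs over the cells meeting both $\operatorname{supp}f$ and $\operatorname{supp}\psi$.

Fix a smooth radial probability density $\chi(|x|)$ on $\mathbb R^m$ supported in $|x|\le1/4$, and put $\chi_L(\varrho)=L^{-2m}\chi(\varrho/L^2)$. For $x\in M$, apply (11) to $\psi=\delta^{-m}\chi_L(\operatorname{dist}_M(x,\cdot)/\delta)$. The relevant cells have total volume $O((L^2\delta)^m)$. Also $\sup|\psi|=O((L^2\delta)^{-m})$, and the oscillation on a cell is $O(L^{-1}(L^2\delta)^{-m})$. These kernels form an approximate identity, so uniformly on $M$,
$$A\sum_je_j\chi_L(d_j/\delta)=f+O(1/L)+o(1).\tag{12}$$

*Step 2: concentrating $f$ at the sites.* The radial function $\chi-\chi_L$ has integral zero on $\mathbb R^m$. It therefore equals $\Delta_0U$ for a smooth, radial, compactly supported $U$. Put
$$v=A\delta^2\sum_je_jU(d_j/\delta),\qquad\varphi_1=\exp_\varphi(v\nu).$$
The supports overlap at most $O_L(1)$ times. Thus $\|v\|_{C^1}=O_L(\delta)$ and $\|v\|_{C^2}=O_L(1)$. Normal coordinates at the sites give
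$$\Delta_Mv=A\sum_je_j(\chi-\chi_L)(d_j/\delta)+o(1).$$
The mean curvature $H_1$ of $\varphi_1$ is affine in the second derivatives of $v$, with coefficients smooth in $(v,dv)$. Hence $H_1=H+\Delta_Mv+o(1)$. By (12),
$$H_1=H-f+A\sum_je_j\chi(d_j/\delta)+O(1/L)+o(1).\tag{13}$$
In particular, $|H_1|<h$ outside the balls $\{d_j\le\delta/4\}$ when $L$ is large and $\delta$ is small.

*Step 3: inserting the necks.* Let $\nu_1$ be the normal of $\varphi_1$, and use the Fermi coordinates of $e_j\nu_1(p_j)$. The second fundamental form of $\varphi_1$ is $O_L(1)$. So a neighbourhood of $p_j$ is a graph $y=u(x)$ over $|x|\le\delta$, with
$$u(0)=0,\qquad Du(0)=0,\qquad D^2u=O_L(1),\qquad d_j=(1+o(1))|x|.$$
These neighbourhoods are disjoint in $M$. By (10), a graph in this region with gradient $O_L(\delta)$ and Hessian $O_L(1)$ has upward mean curvature equal to its Euclidean Laplacian plus $o(1)$.

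Let $n(|x|)$ be the smooth radial solution of $\Delta_0n=A\chi(|x|/\delta)$ with $n(0)=0$. Put $u_1=u-n$. By (13),
$$|\Delta_0u_1|\le h-2\varepsilon,\qquad |u_1|=O_L(|x|^2),\qquad|Du_1|=O_L(|x|).$$

Choose a smooth $\zeta:[0,\infty)\to[0,1]$ that vanishes on $[0,\sigma]$ and equals $1$ on $[1/2,\infty)$. By taking $\sigma=\sigma(L)\le1/L$ small and $\zeta$ slowly varying in $\log\varrho$, we can make $|\varrho\zeta'|+|\varrho^2\zeta''|$ as small as we wish. In particular, we can arrange that $u_2=\zeta(|x|/\delta)u_1$ satisfies
$$|\Delta_0u_2|\le h-\varepsilon.$$

Let $k$ be the catenoid profile of flux $q$, and set $\tilde k=k-k(\delta)+n(\delta)$. Its waist radius is $\tau=O(\delta^{m/(m-1)})$, which is less than $\sigma\delta$ for small $\delta$. On $[\sigma\delta,\delta]$ the function $\theta(\varrho)=(\tau/\varrho)^{m-1}$ is $O_L(\delta)$, and
$$k'=\theta(1-\theta^2)^{-1/2}=\theta+O_L(\delta^3),\qquad k''=\theta'+O_L(\delta^2).$$
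Thus $\Delta_0\tilde k=O_L(\delta^2)$ there. The divergence theorem gives $n'=\theta$ for $\varrho\ge\delta/4$. It follows that $(\tilde k-n)^{(i)}=O_L(\delta^{4-i})$ on $[\delta/2,\delta]$ for $i=0,1,2$.

Fix a cutoff $\eta$ equal to $1$ on $[0,1/2]$ and to $0$ near $1$. Replace the graph of $u$ by the graph of
$$\tilde u=u_2+n+\eta(|x|/\delta)(\tilde k-n),\qquad\tau\le|x|\le\delta.$$
This graph has the following properties.

- Near $|x|=\delta$ it agrees with the graph of $u$.
- For $\sigma\delta\le|x|\le\delta$ it has gradient $O_L(\delta)$, Hessian $O_L(1)$, and $\Delta_0\tilde u=\Delta_0u_2+O_L(\delta^2)$. Hence $|H|\le h-\varepsilon+o(1)$.
- For $|x|\le\sigma\delta$ it is a half-catenoid translated along the axis. Hence $|H|=O(\delta)$.

Doing this at every site produces a necked hypersurface $P$.

*Step 4: convergence.* Since $\tilde k(\tau)=O(\delta)$, the label $w_j$ is at distance $o(1)$ from $e_j\nu(p_j)$. For odd $\xi$, (11) gives
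$$q\sum_j\xi(w_j)=\int_Mf\,\xi(\nu)+O(L^{-m})+o(1).$$
There are $O(\delta^{-m})$ sites. The regions $|x|\le\sigma\delta$ therefore have total area $O(\sigma^m)$, both before and after the replacement. Elsewhere $P$ is $o(1)$-close to $M$ in $C^1$. Hence $\int_PE=\int_ME+O(L^{-m})+o(1)$. Let $L\to\infty$, with $\delta\to0$ sufficiently fast. ∎

We also need hypersurfaces whose necks can be opened or left closed independently. We call them *reservoirs*.

**Lemma 5.** *Let $B$ be as in Theorem C. There are $c_0,C_0>0$ such that, for all small $q$, there is a finite set $\mathcal O_q\subset\mathcal U|_B$ with at least $c_0/q$ elements and the following property. Every subset of $\mathcal O_q$ is the set of labels of a necked hypersurface of flux $q$ whose area in any ball of radius $R$ is at most $C_0$.*

*Proof.* Let $\Pi$ be a complete totally geodesic hypersurface through $o$. Define $\delta$ by $q=A_0\delta^m$, where $A_0$ is a small constant. Choose at least $c_0/q$ disjoint discs of radius $\delta$ in $\Pi\cap B(o,R/2)$.

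In the Fermi coordinates of a normal at its centre, each disc is $\{y=0,\ |x|\le\delta\}$. We may either keep it or replace it by
$$y=\eta(|x|/\delta)\big(k(|x|)-k(\delta)\big),\qquad\tau\le|x|\le\delta.$$
On $|x|\le\delta/2$ this is a half-catenoid. On the remaining annulus its gradient is $O(\delta)$ and its Hessian is at most $C_mA_0$. Thus $|H|<h$ if $A_0$, and then $q$, are small. Each replacement has area $O(\delta^m)$, which gives the area bound. ∎

## 5. Proof of Theorem C

We first show that necks can be closed up when their labels are almost symmetric under $w\mapsto-w$. A separation argument, in the spirit of Sullivan's duality for cycles [12], then finishes the proof.

### Smoothing by isometries

The group $G=\operatorname{Isom}(Q)$ is unimodular and acts properly and transitively on $\mathcal U$. Give $\mathcal U$ the Sasaki metric, with volume measure $\mathcal L$. Both are invariant under $G$ and under $w\mapsto-w$. Normalize Haar measure $dT$ so that $T\mapsto Tw$ pushes it forward to $\mathcal L$ for every $w$.

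Choose a smooth probability density $\omega$ on $G$, compactly supported so close to the identity that
$$\bar E(w)=\int_GE(Tw)\,\omega(T)\,dT$$
has compact support over $B$ and satisfies $\int\bar E\,dV<0$.

If $T$ has law $\omega\,dT$, then $Tw$ has a density $\pi(w,\cdot)$ with respect to $\mathcal L$. The function $\pi$ is smooth in both variables, since it is obtained by integrating $\omega$ over cosets of a compact stabilizer. Put
$$\pi^-(w,w')=\pi(w,w')-\pi(-w,w').$$

Fix a concentric ball $B'$ slightly larger than $B$, still of radius less than $\pi/(2\sqrt\kappa)$ if $\kappa>0$. Fix a compact set $K=-K\subset\mathcal U$ containing $\mathcal U|_B$ and all $Tw$ with $T\in\operatorname{supp}\omega$ and $w$ based within distance $1$ of $B'$.

Let $\mathcal A$ be the class of pairs $(M,f)$ as in Lemma 4, with $M$ possibly disconnected and $\varphi(\operatorname{supp}f)\subset B'$. For such a pair define $D_{M,f}\in C(K)$ by
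$$D_{M,f}(w')=\int_Mf\,\pi^-(\nu,w').$$

### Closing the necks

**Lemma 6.** *There is $C_*>0$ such that the conclusion of Theorem C holds whenever some $(M,f)\in\mathcal A$ satisfies*
$$\int_M\bar E+C_*\|D_{M,f}\|_\infty<0.$$

*Proof.* The set $G_0=\{T:TK\cap K\ne\emptyset\}$ is compact. Let $|G_0|$ be its Haar measure, and put $C_*=|G_0|C_0\sup|E|/c_0$.

Choose $\alpha>\|D_{M,f}\|_\infty$ with $\int_M\bar E+C_*\alpha<0$. Lemma 4 gives a necked hypersurface $P$, with flux $q$ small enough for Lemma 5, and an $\varepsilon>0$ such that
$$\int_P\bar E+C_*\alpha+\varepsilon<0,\qquad \max_{w'\in K}\Big|q\sum_j\pi^-(w_j,w')\Big|<\alpha.\tag{14}$$
Here the convergence in Lemma 4 is uniform in $w'$, because the functions $q\sum_j\pi^-(w_j,\cdot)$ are equicontinuous on $K$. From now on $P$ and $q$ are fixed.

*Moving labels.* There is $\theta>0$ with the following property. For every $T\in\operatorname{supp}\omega$, the labels of $TP$ can be moved independently to any positions within distance $\theta$, keeping $|H|<h$ and changing $\int_{TP}E$ by less than $\varepsilon$.

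To see this, note that every vector near $w_j$ is $\exp(Y_j)w_j$ for a small element $Y_j$ of the Lie algebra of $G$. Take cutoffs $\eta_j$ on $P$ with disjoint compact supports, with $\eta_j=1$ near the $j$th waist. On the support of $\eta_j$, replace the immersion $\iota(x)$ by $\exp(\eta_j(x)Y_j)\iota(x)$. This is a $C^2$-small change on a compact set, and it moves each neck rigidly. Then apply $T$.

*Sampling.* Partition $K$, up to a null set, into finitely many Borel sets $\pm Z_i$ of positive measure and diameter less than $\theta$. Take $n$ independent copies $TP$, with $T$ distributed by $\omega\,dT$. Call their labels *required*. Also take $\lceil n\alpha|G_0|/c_0\rceil$ reservoirs, moved by independent uniformly distributed elements $T\in G_0$. Call the labels in the sets $T\mathcal O_q$ *optional*.

Let $Z$ be one of the sets $\pm Z_i$. By the law of large numbers and (14), almost surely
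$$\lim_{n\to\infty}\frac{|\#\text{required}(Z)-\#\text{required}(-Z)|}{n}=\Big|\int_Z\sum_j\pi^-(w_j,\cdot)\,d\mathcal L\Big|<\frac{\alpha\mathcal L(Z)}{q}.$$
Each optional label falls in $Z$ with probability $\mathcal L(Z)/|G_0|$. Hence, almost surely,
$$\lim_{n\to\infty}\frac{\#\text{optional}(Z)}{n}\ge\frac{\alpha\mathcal L(Z)}{q}.$$
Also almost surely, no label falls in the discarded null set, and the average of the $n$ integrals $\int_{TP}E$ tends to $\int_P\bar E$. Fix such a realization and take $n$ large.

*Matching.* Pair required labels in $Z_i$ with required labels in $-Z_i$ as far as possible. By the last two inequalities, the remaining required labels can be paired with distinct optional labels in the opposite set. Open exactly those reservoir necks that are used. In each pair, move one required label to the exact opposite of its partner, and join the two waists.

The result is a smooth, properly immersed hypersurface $\Sigma$ without boundary and with $|H|<h$. Each reservoir contributes at most $C_0\sup|E|$ to $\int_\Sigma E$. Therefore, for large $n$,
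$$\frac1n\int_\Sigma E\le\int_P\bar E+\varepsilon+C_*\alpha+o(1)<0.$$
Some component of $\Sigma$ has negative integral. ∎

### Separation

Suppose that the conclusion of Theorem C fails. The set
$$\mathcal S=\Big\{\Big(\int_M\bar E,\ D_{M,f}\Big):(M,f)\in\mathcal A\Big\}\subset\mathbb R\times C(K)$$
is closed under addition, by taking disjoint unions. By Lemma 6, the function $(x,D)\mapsto x+C_*\|D\|_\infty$ is nonnegative on $\mathcal S$. By homogeneity and rational approximation, it is nonnegative on the convex cone generated by $\mathcal S$.

The Hahn–Banach theorem separates this cone from the open convex cone $\{x+C_*\|D\|_\infty<0\}$. The latter contains $(-1,0)$, so the separating functional can be normalized to $x+\int_KD\,d\vartheta$, with $\vartheta$ a finite signed measure. The function $\xi(w)=\int_K\pi^-(w,w')\,d\vartheta(w')$ is smooth and odd, and
$$\int_M\big(\bar E+f\,\xi(\nu)\big)\ge0\qquad\text{for all }(M,f)\in\mathcal A.\tag{15}$$

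If $M\subset B'$ is closed, we may take $f=H-f_0$ for any smooth $f_0$ with $|f_0|<h$. Letting $f_0$ approximate $h\operatorname{sgn}\xi(\nu)$ gives
$$\int_M\big(\bar E+H\xi(\nu)-h|\xi(\nu)|\big)\ge0.\tag{16}$$
We draw three consequences.

**(a) The function $\xi$ is linear on each fibre over $B'$.** Fix $x\in B'$ and a smooth, closed, strictly convex hypersurface $\Sigma\subset T_xQ$. Apply (16) to $\exp_x(\varepsilon\Sigma)$, divide by $\varepsilon^{m-1}$, and let $\varepsilon\to0$. This yields $\int_\Sigma H\,\xi_x(\nu)\ge0$, where $\xi_x$ is the restriction of $\xi$ to the unit sphere of $T_xQ$.

Let $\Sigma$ have support function $1+\eta Y$, where $Y$ is a spherical harmonic and $\eta$ is a small real number. Its principal radii are the eigenvalues of $\mathrm{Id}+\eta(\nabla^2Y+Y\,\mathrm{Id})$. Under the Gauss map, $|H|\,d\mathrm{vol}$ has density equal to their $(m-1)$st elementary symmetric function, which is
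$$m+\eta(m-1)(\Delta_{\mathbb S^m}+m)Y+O(\eta^2).$$
The odd function $\xi_x$ has mean zero, $\eta$ can have either sign, and $m\ge2$. Therefore
$$\int_{\mathbb S^m}\xi_x\,(\Delta_{\mathbb S^m}+m)Y=0.$$
Thus $\xi_x$ is orthogonal to all spherical harmonics of degree other than one. Hence $\xi(w)=-\langle X,w\rangle$ for a smooth vector field $X$ on $B'$.

**(b) The field $X$ vanishes on $B'\setminus B$.** Let $x\in B'\setminus\bar B$, and let $w$ be a unit vector at $x$ close to $\nabla\rho$. The complete totally geodesic hypersurface through $x$ with normal $w$ misses $\bar B$. On it, $H=0$ and $\bar E=0$. Applying (15) with all small $f$ supported near $x$ gives $\xi(w)=0$. This holds for an open set of directions, so $X(x)=0$. We extend $X$ by zero to a smooth field on $Q$.

**(c) A pointwise inequality holds.** Define the continuous even function
$$\Phi(w)=\bar E(w)+\operatorname{div}_{w^\perp}X-h|\langle X,w\rangle|.$$
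For closed $M\subset B'$, the first variation formula gives
$$\int_MH\xi(\nu)=-\int_M\langle X,\vec H\rangle=\int_M\operatorname{div}_MX.$$
So (16) says that $\int_M\Phi\ge0$. Apply this to $\exp_x(\varepsilon\Sigma)$, where $\Sigma\subset T_xQ$ is an ellipsoid. Divide by $\varepsilon^m$ and let $\varepsilon\to0$. Then flatten $\Sigma$ to a doubly covered disc with normal $w$. We obtain $\Phi(w)\ge0$ for every $w$ over $B'$.

By (b), hypothesis (6) applies to $X$. Together with (c), it gives
$$0\le\int\Phi\,dV\le\int\bar E\,dV<0.$$
This contradiction proves Theorem C, and completes the proofs of Theorems A and B. ∎
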